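\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,indentfirst,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\langle #1\rangle}
\newcommand{\trans}{\mathsf T}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Avoiding a Ramsey set forces rainbow copies of all finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagdeev proved that if $A$ and $B$ are Ramsey sets, then in large enough dimension every coloring of Euclidean space, with any number of colors, has a monochromatic congruent copy of $A$ or a rainbow congruent copy of $B$. We show that $B$ may be an arbitrary finite set. This property of $A$ characterizes Ramsey sets. When $B$ is a simplex, we determine exactly which sets $A$ work. We also prove that all three-point sets are canonically Ramsey. For $d\ge10$, so is almost every set of $d+2$ points in $\R^d$, although almost none of these sets is Ramsey.
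\end{abstract}

\section{Introduction}

All configurations $A,B$ below are finite and nonempty, and copies are always congruent. We write $X\xrightarrow{r}A$ if no $r$-coloring of $X$ avoids monochromatic copies of $A$. The set $A$ is \emph{$r$-Ramsey} if $\R^n\xrightarrow{r}A$ for some $n$, and \emph{Ramsey} if it is $r$-Ramsey for all $r$. These notions go back to Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, who showed that a Ramsey set must lie on a sphere. An algebraic characterization of Ramsey sets was recently given by OpenAI~\cite{OpenAI}.

Mao, Ozeki and Wang~\cite{MOW} began the study of colorings with an unrestricted number of colors. A set is \emph{rainbow} if no two of its points share a color. We call a pair $(A,B)$ \emph{canonically Ramsey} if, for some $n$, every coloring of $\R^n$ has a monochromatic copy of $A$ or a rainbow copy of $B$. A set $A$ is canonically Ramsey if the pair $(A,A)$ is. This property was established for squares by Cheng and Xu~\cite{CX}, for hypercubes by Geh\'er, Sagdeev and T\'oth~\cite{GST}, and for nondegenerate triangles and rectangles by Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang}. Ge, Shu, Xu and Yu~\cite{GSXY} settled simplices, and Shaw~\cite{Shaw,ShawPolygons} settled products of simplices and regular polygons of prime order.

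Sagdeev~\cite{Sag} then used OpenAI's characterization to prove that $(A,B)$ is canonically Ramsey whenever both $A$ and $B$ are Ramsey. His argument needs a Ramsey set containing $B$, so it does not apply even to three collinear points $B$. Shaw~\cite{ShawGallai} has since treated arbitrary finite sets, but with similar copies in place of congruent ones. Our main result keeps congruence and removes the hypothesis on $B$.

\begin{Theorem}\label{thm:main}
Let $A$ be a Ramsey set and let $B$ be any finite set. Then, for some $n$, every coloring of $\R^n$ has a monochromatic copy of $A$ or a rainbow copy of $B$.
\end{Theorem}

A coloring with fewer than $|B|$ colors has no rainbow copy of $B$. So the hypothesis on $A$ cannot be weakened.

\begin{Corollary}
A set $A$ is Ramsey if and only if $(A,B)$ is canonically Ramsey for every finite $B$.
\end{Corollary}

The proof of Theorem~\ref{thm:main} uses only the definition of a Ramsey set. In particular, it makes the main result of~\cite{Sag} independent of~\cite{OpenAI}. The method also applies when $A$ is not Ramsey. For simplices $B$, it shows that the number of colors is the only obstruction.

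\begin{Theorem}\label{thm:simplex}
Let $B$ be a nondegenerate simplex with $s\ge2$ vertices. Then $(A,B)$ is canonically Ramsey if and only if $A$ is $(s-1)$-Ramsey.
\end{Theorem}

Sagdeev~\cite[Appendix~A]{Sag} showed that the non-Ramsey set $\{0,1,2\}$ is canonically Ramsey. He remarked that the same holds for $\{0,t,1\}$ with $t$ rational, and left irrational $t$ open. To our knowledge, no other non-Ramsey examples were known. We settle the irrational case and find examples of unbounded size.

\begin{Theorem}\label{thm:circuit}
The pair $(A,B)$ is canonically Ramsey in each of the following cases.
\begin{enumerate}
\item[(a)] $|A|=|B|=3$.
\item[(b)] $A$ consists of $d+2$ points in $\R^d$ with $d\ge10$, any $d+1$ of them are affinely independent, some $d$ coefficients of their affine dependence are linearly independent over $\Q$, and $|B|\le d+2$.
\end{enumerate}
\end{Theorem}

The coefficients in (b) are determinants in the coordinates of $A$, and every vector with nonzero entries and zero sum occurs as a vector of coefficients. So the conditions on $A$ fail only on a countable union of proper algebraic subsets. Since $d+2$ points of $\R^d$ almost never lie on a sphere, we get the following.

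\begin{Corollary}
Every three-point set is canonically Ramsey. For $d\ge10$, almost every set of $d+2$ points in $\R^d$ is canonically Ramsey but not Ramsey.
\end{Corollary}

\noindent\textbf{Remark.} These results stop short of a characterization of canonically Ramsey sets. Some four-point sets are not canonically Ramsey, since $\{0,1,2,3\}$ can be avoided with three colors~\cite{EGMRSS}, and we do not decide all the others. We also give no explicit bounds on the dimension.

\medskip
We write $[n]=\{1,\ldots,n\}$ and $x_+=\max(x,0)$, and $\norm{\cdot}$ is the Euclidean norm. We use without comment that an $r$-Ramsey set $A$ has a finite witness $Y\xrightarrow{r}A$, see~\cite[Proposition~4]{EGMRSS}.

\medskip\noindent\textbf{Outline of the proofs.}
In Section~\ref{sec:order}, we pass to a coloring that respects order-preserving moves of coordinates. Section~\ref{sec:ramps} shows that such moves can bring all points of a suitable copy of a finite set close to one point. In Section~\ref{sec:cover}, this lets one vertex of $B$ stay fixed while another runs through a rearranged copy of an arbitrarily large set, which gives Theorem~\ref{thm:main}. Section~\ref{sec:simplex} proves Theorem~\ref{thm:simplex}. For sets with a single affine dependence, Section~\ref{sec:radial} reduces finite colorings to colorings of squared norms. Section~\ref{sec:fourier} combines this with Fourier analysis to prove Theorem~\ref{thm:circuit}.

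\section{Colorings that respect the order of coordinates}\label{sec:order}

Let $V$ be the space of finitely supported functions $\Q\to\R$, with the Euclidean norm. We call its coordinates \emph{positions}. The group $\Aut(\Q,<)$ acts on $V$ by isometries.

A \emph{word} is a finite sequence of real numbers, which we also view as a point of some $\R^n$. Its entries are \emph{letters}, and entries with different indices count as different letters. We write $xy$ for concatenation. A \emph{placement} of a word puts its letters on an increasing sequence of positions and zeros elsewhere, giving a point of $V$. Any two placements of a word differ by an element of $\Aut(\Q,<)$.

A coloring of $V$ is the same as an equivalence relation $\sim$. We call it \emph{invariant} if $x\sim y$ implies $gx\sim gy$ for all $g\in\Aut(\Q,<)$.

\begin{Lemma}\label{lem:invariant}
If $(A,B)$ is not canonically Ramsey, then $V$ has an invariant coloring with no monochromatic copy of $A$ and no rainbow copy of $B$.
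\end{Lemma}

\begin{proof}
The equivalence relations with no such copies form a closed subset of $\{0,1\}^{V\times V}$. It is nonempty by compactness, because each finite subset of $V$ embeds in some $\R^n$. Give $\Aut(\Q,<)$ the topology of pointwise convergence on the discrete set $\Q$. Its action on this subset is continuous, since points of $V$ have finite support. Pestov~\cite{Pestov} deduced from Ramsey's theorem that every continuous action of this group on a nonempty compact Hausdorff space has a fixed point.
\end{proof}

The next lemma is a form of the canonical theorem of Erd\H os and Rado~\cite{ER}. The proof is Mostowski's least support argument, see~\cite[\S4.5]{Jech}.

\begin{Lemma}\label{lem:essential}
Given an invariant coloring, one can declare some letters of each word \emph{essential} so that the following hold.
\begin{enumerate}
\item[(i)] If placements of two words have the same color, then their essential letters occupy the same set of positions.
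\item[(ii)] If two placements of one word agree on its essential letters, then they have the same color.
\end{enumerate}
\end{Lemma}

\begin{proof}
Say that a finite set $I\subset\Q$ \emph{supports} a color class $C$ if $gC=C$ whenever $g$ fixes $I$ pointwise. The positions of any placement lying in $C$ support $C$.

Suppose that $I$ and $J$ support $C$ and $i\in I\setminus J$. For $g$ fixing $I\setminus\{i\}$ pointwise, the class $gC$ depends only on $g(i)$, which ranges over an open interval. Some such $g$ also fixes $J$ and moves $i$, so two distinct values of $g(i)$ give the same class. The pointwise stabilizer of $I\setminus\{i\}$ is transitive on increasing pairs in this interval, so all values give the same class. Thus $I\setminus\{i\}$ supports $C$.

It follows that $C$ has a least support $I(C)$, and $I(gC)=gI(C)$. Given a placement of a word lying in $C$, declare the letters on $I(C)$ essential. This does not depend on the placement, and (i) and (ii) follow.
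\end{proof}

\section{Bringing words close together}\label{sec:ramps}

Call two words \emph{$\eps$-close} if they have placements at squared distance less than $\eps$. A slowly varying word barely moves when it is shifted. This idea underlies the spread vectors of Matou\v sek and R\"odl~\cite{MR}. We use it in a nested form.

\begin{Lemma}\label{lem:ramps}
For every finite set $Y$ of words and every $\eps>0$, there are words $L,R$ such that $LyR$ is $\eps$-close to $LR$ for all $y\in Y$.
\end{Lemma}

\begin{proof}
For a word $w$ and a large integer $n$, let $w^\uparrow$ be the concatenation of the blocks $\frac1nw,\frac2nw,\ldots,\frac nnw$. Let $w^\downarrow$ consist of the same blocks in the opposite order. Place the last $n$ blocks of $w^\uparrow w$ on the $n$ blocks of $w^\uparrow$. The squared distance is $n\norm{w/n}^2=\norm w^2/n$. Symmetrically, $ww^\downarrow$ and $w^\downarrow$ have placements at this squared distance.

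We use induction on $|Y|$, starting with empty $L,R$. Suppose that $L,R$ work for $Y$, and let $y$ be a new word. Put $u=LyR$, $v=LR$, $L'=u^\uparrow L$ and $R'=Rv^\downarrow$. The words $L',R'$ still work for $Y$, because the added parts can be placed identically. Also
\[
 L'yR'=(u^\uparrow u)(v^\downarrow),\qquad L'R'=(u^\uparrow)(vv^\downarrow).
\]
These words have placements at squared distance $(\norm u^2+\norm v^2)/n$, which is less than $\eps$ for large $n$.
\end{proof}

To control essential letters, we need many such placements.

\begin{Lemma}\label{lem:shifts}
Let $Y$ be a finite set of words, $\eps>0$ and $M\ge1$. There are words $L,R$, a point $z\in V$, and placements $x(y,m)$ of $LyR$ for $y\in Y$ and $m\in[M]$, such that $\norm{x(y,m)-z}^2<\eps$ and each letter of $LyR$ takes $M$ distinct positions as $m$ varies.
\end{Lemma}

\begin{proof}
Take $L_0,R_0$ from Lemma~\ref{lem:ramps} for $\eps/2$, and put $v=L_0R_0$. For a large integer $n$ and $i\in\Z$, let $\alpha_i=\min\{1,(1+(M-|i|)/n)_+\}$. Let $z$ carry a placement of $\alpha_iv$ in each interval $(i,i+1)$. Define $LyR$ as the concatenation of the blocks $\alpha_iv$ for $|i|\le M+n$, with block $0$ replaced by $L_0yR_0$.

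To get $x(y,m)$, put each block $i\ne0$ on the positions of block $i+m$ of $z$. Block $m$ of $z$ is $v$, so we can place block $0$ in $(m,m+1)$ at squared distance less than $\eps/2$ from it. The remaining contribution to $\norm{x(y,m)-z}^2$ is at most
\[
 \norm v^2\sum_{i\in\Z}(\alpha_i-\alpha_{i+m})^2\le 2\norm v^2(n+M)(M/n)^2,
\]
which is less than $\eps/2$ for large $n$. A letter of block $i$ lies in $(i+m,i+m+1)$, so its $M$ positions are distinct.
\end{proof}

\section{One block for each pair of vertices}\label{sec:cover}

Geh\'er, Sagdeev and T\'oth~\cite{GST} sort non-rainbow copies by a pair of vertices with equal colors, and vary one vertex of the pair while the other stays fixed. Sagdeev~\cite{Sag} gives each pair its own block of coordinates. We do the same. In~\cite{Sag}, the moving vertex runs through a small copy of $A$ on a sphere around the fixed vertex. Lemma~\ref{lem:shifts} removes the restrictions on both size and shape.

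A \emph{$p$-line} in a product $Y_1\times\cdots\times Y_N$ is obtained by fixing all coordinates except the $p$-th. We identify it with $Y_p$.

\begin{Lemma}\label{lem:cover}
Suppose that $(A,B)$ is not canonically Ramsey, and let $N=\binom{|B|}2$. For any finite Euclidean sets $Y_1,\ldots,Y_N$, there is a coloring $Y_1\times\cdots\times Y_N\to[N]$ such that no $p$-line contains a copy of $A$ in color $p$, for any $p\in[N]$.
\end{Lemma}

\begin{proof}
Color $V$ as in Lemma~\ref{lem:invariant}. Write $B=\{b_1,\ldots,b_s\}$ and number the pairs of indices by $[N]$. Give the pairs disjoint open intervals of $\Q$, each of which is order-isomorphic to $\Q$. Fix an integer $M>N|Y_1|\cdots|Y_N|$.

\smallskip\noindent\emph{The block of a pair.}
Let $p$ be the pair $\{i,j\}$, and work inside its interval. Apply Lemma~\ref{lem:shifts} to $Y_p$ with $\eps=\norm{b_i-b_j}^2/N$. Define $h(y,m)>0$ by
\[
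 2h(y,m)^2=\eps-\norm{x(y,m)-z}^2,
\]
and let $H$ be a word with one letter $h(y,m)$ for each $(y,m)$. To the right of all positions used so far, reserve two successive positions for each letter of $H$, a first and a second one. Append $H$ to $z$ using the first positions. Append $H$ to $x(y,m)$ in the same way, except that $h(y,m)$ goes on its second position. The two resulting points are at squared distance exactly $\eps$. Using further positions, extend them to a copy $B_p(y,m)$ of $N^{-1/2}B$ in which they are the $i$-th and the $j$-th vertex, respectively.

For $\mathbf y\in Y_1\times\cdots\times Y_N$ and $\mathbf m\in[M]^N$, add up the corresponding vertices of the sets $B_p(y_p,m_p)$. The blocks are orthogonal, so we get a copy $B(\mathbf y,\mathbf m)$ of $B$.

\smallskip\noindent\emph{Stable points.}
Fix $p=\{i,j\}$ and all coordinates of $\mathbf y$ and $\mathbf m$ other than $y=y_p$ and $m=m_p$. The $i$-th vertex of $B(\mathbf y,\mathbf m)$ is now a fixed point. Let $C$ be its color class. The $j$-th vertex is a placement of a word $w_y=uLyRHu'$, where $u,u'$ and their positions are fixed. Call $y$ \emph{stable} if this vertex lies in $C$ for two different values $m,m'$.

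By Lemma~\ref{lem:essential}(i), each essential letter of $w_y$ has the same position for $m$ and $m'$. So the letters of $LyR$ and the letter $h(y,m)$ are not essential. By Lemma~\ref{lem:essential}(ii), we stay in $C$ if we return $h(y,m)$ to its first position and put $LyR$ on a sequence of positions that does not depend on $y$. With these positions, $y\mapsto w_y$ is an isometry, and it maps all stable points into $C$. Hence the stable points contain no copy of $A$.

\smallskip\noindent\emph{The coloring.}
Choose $\mathbf m$ uniformly at random. For given $\mathbf y$ and $p$, consider the event that the pair $p$ is monochromatic in $B(\mathbf y,\mathbf m)$ although $y_p$ is not stable with respect to the other coordinates. Its probability is at most $1/M$. By the choice of $M$, some $\mathbf m$ avoids all these events. For this $\mathbf m$, color $\mathbf y$ by a monochromatic pair of $B(\mathbf y,\mathbf m)$, which exists because no copy of $B$ is rainbow. On a $p$-line, all points of color $p$ are stable.
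\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, so $|B|\ge2$. Choose finite sets $Y_1,\ldots,Y_N$ in turn with $Y_p\xrightarrow{r_p}A$, where $r_p=|Y_1|\cdots|Y_{p-1}|$. Color their product as in Lemma~\ref{lem:cover}.

We choose $y_N,\ldots,y_1$ in this order. Once $y_{p+1},\ldots,y_N$ are fixed, there are $r_p$ different $p$-lines with these last coordinates. Their points of color $p$ give $r_p$ subsets of $Y_p$, none containing a copy of $A$. These subsets cannot cover $Y_p$, and we pick $y_p$ outside their union. The point $(y_1,\ldots,y_N)$ then has none of the $N$ colors, a contradiction.
\end{proof}

\section{Rainbow simplices}\label{sec:simplex}

When $B$ is a simplex, all its distances can be adjusted independently, so we can control all vertices at once.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
The condition is necessary because $(s-1)$-colorings have no rainbow $B$. Conversely, let $Y\xrightarrow{s-1}A$ with $Y$ finite, and suppose that $V$ is colored as in Lemma~\ref{lem:invariant}. We will find a rainbow copy of $B=\{b_1,\ldots,b_s\}$.

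For small $\eta>0$, the numbers $\norm{b_i-b_j}^2-\eta$, $i\ne j$, are the squared distances of a simplex $B'=\{b_1',\ldots,b_s'\}$, since positive definiteness is an open condition. Put $Y$ and $B'$ in a common $\R^n$, and apply Lemma~\ref{lem:shifts} to $Y\cup B'$ with $M=s$ and a small $\eps$. Fix a sequence of \emph{standard} positions for the words $LyR$. Choose $g_i\in\Aut(\Q,<)$ taking $x(b_i',1)$ to the standard placement of $Lb_i'R$. These standard placements form a copy of $B'$, and each point $g_ix(y,m)$ is within $2\sqrt\eps$ of the $i$-th one. So for any $y_1,\ldots,y_s\in Y$ and $m_1,\ldots,m_s\in[s]$,
\[
 \Delta_{ij}:=\norm{b_i-b_j}^2-\norm{g_ix(y_i,m_i)-g_jx(y_j,m_j)}^2=\eta+O(\sqrt\eps).
\]

For $J\subseteq[s]$, let $\kappa_J$ be the indicator of the pairs separated by $J$. These vectors span $\R^{\binom s2}$, because $\kappa_{\{i\}}+\kappa_{\{j\}}-\kappa_{\{i,j\}}$ is twice the indicator of $\{i,j\}$. Their sum is a positive constant vector, which is therefore interior to the cone they generate. So for small $\eps$ we can write $\Delta=\sum_J2h_J^2\kappa_J$.

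Let $H$ list the numbers $h_J$ for all $J$ and all choices of the $y_i$ and $m_i$. Reserve a first and a second position for each letter of $H$, to the right of everything above. For a given choice, append $H$ to each $g_ix(y_i,m_i)$. Put the letters $h_J$ of this choice with $i\in J$ on their second positions, and all other letters on their first positions. This gives a copy of $B$ whose $i$-th vertex is a placement of $Ly_iRH$.

Call the first positions standard for $H$. The standard placements of the words $LyRH$, $y\in Y$, form a copy of $Y$ with no monochromatic $A$. So we can choose $y_1,\ldots,y_s$ for which they have distinct colors. Some of the words $Ly_iRH$ may have essential letters outside $H$. Choose the $m_i$ one at a time so that the first essential letters of these words land on distinct positions. This is possible because each such letter has $s$ positions available.

Suppose that vertices $i$ and $j$ have the same color. By Lemma~\ref{lem:essential}(i) and the choice of the $m_i$, all their essential letters lie in $H$, and they are the same letters of $H$ on the same positions. An element of $\Aut(\Q,<)$ moves these positions to the standard ones. By invariance and Lemma~\ref{lem:essential}(ii), the standard placements of $Ly_iRH$ and $Ly_jRH$ have the same color, a contradiction.
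\end{proof}

\section{Reduction to squared norms}\label{sec:radial}

In this section, $A=\{a_1,\ldots,a_k\}\subset\R^{k-2}$, where $k\ge3$ and any $k-1$ of the points are affinely independent. There are nonzero reals $c_j$, unique up to a common factor, with $\sum c_j=0$ and $\sum c_ja_j=0$. Put $\beta=\sum c_j\norm{a_j}^2$. The squared norms $q_j$ of the points of any copy of $A$ satisfy
\begin{equation}\label{eq:relation}
 c_1q_1+\cdots+c_kq_k=\beta .
\end{equation}
By a \emph{solution} we mean a real solution of~\eqref{eq:relation}, with repeated entries allowed. Coloring points by their squared norms is the classical way to avoid $A$, see~\cite{EGMRSS}. We show that no finite coloring does better.

\begin{Lemma}\label{lem:transfer}
For every finite $\Phi\subset\R$ and every $r$, there is a finite Euclidean set $Y$ with the following property. For every $r$-coloring $\chi$ of $Y$, there is a map $f:\Phi\to\chi(Y)$ such that, for each solution $(q_j)\in\Phi^k$, some copy $x_1,\ldots,x_k$ of $A$ in $Y$ has $\chi(x_j)=f(q_j)$ for all $j$.
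\end{Lemma}

By compactness, it suffices to find $f$ for each $r$-coloring $\chi$ of $\bigcup_n\R^n$. Fix such a coloring, and view it as a coloring of the semigroup $W$ of words. We first extend it to a free group, in which factors common to all $k$ points cost nothing. This idea comes from the proof of OpenAI's characterization~\cite{OpenAI}, but we use no result of that paper.

\medskip\noindent\emph{Paths.}
Let $\Gamma$ be the free group on symbols $[x]$, $x\in\R\setminus\{0\}$, and put $[0]=1$. In the rest of this section, brackets around a real number denote these elements. For $x\in\R$ and $v\in\R^k$ with $\sum c_jv_j=0$, define the \emph{step}
\[
 \step{x,v}=\bigl([x]^{-1}[x+v_j]\bigr)_{j=1}^k\in\Gamma^k .
\]
Its \emph{mirror} is $\step{x,-v}$. There is a unique $w\in\R^{k-2}$ such that $v_j-w\cdot a_j$ does not depend on $j$, and we call $ww^\trans$ the \emph{Gram matrix} of the step. A \emph{path} is a product of steps and diagonal elements $(g,\ldots,g)$. Its Gram matrix is the sum of those of its steps, for the given factorization.

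\begin{Claim}\label{cl:group}
There is a coloring $\bar\chi$ of $\Gamma$, using only colors of $\chi$, such that for every path $\pi$ whose Gram matrix is the identity, some copy $x_1,\ldots,x_k$ of $A$ has $\chi(x_j)=\bar\chi(\pi_j)$ for all $j$.
\end{Claim}

\begin{proof}
The ultrafilters on $W$ form a semigroup $\beta W$, to which $\chi$ extends with $\chi(uu')=\lim_{w\to u}\lim_{w'\to u'}\chi(ww')$. It has a minimal idempotent $e$, and $e(\beta W)e$ is a group, see~\cite[Chapters~1, 2 and~4]{HS}. Map $\Gamma$ to this group by $[x]\mapsto(exe)(e0e)^{-1}$, where $x$ and $0$ are one-letter words. Let $\bar\chi$ be the pullback of $\chi$.

Suppose that the steps of $\pi$ are $\step{x^i,v^i}$, $i=1,\ldots,n$. The image of $\pi_j$ is
\[
 u_0\,(x^1+v^1_j)\,u_1\cdots(x^n+v^n_j)\,u_n,
\]
with ultrafilters $u_i$ that do not depend on $j$. Since $\chi$ takes finitely many values, we can replace $u_0,\ldots,u_n$ in turn by words without changing any of the $k$ colors. The squared distance between the $j$-th and the $l$-th resulting word is $\sum_i(v^i_j-v^i_l)^2=\norm{a_j-a_l}^2$.
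\end{proof}

\noindent\emph{Potentials.}
Let $g\mapsto\mu_g$ be the homomorphism from $\Gamma$ to signed measures on $\R$ given by $[x]\mapsto\delta_x-\delta_0$. Its kernel is $[\Gamma,\Gamma]$. Put $m_2(g)=\int x^2\,d\mu_g$. Checking one step at a time shows that a path $\pi$ with Gram matrix $G$ satisfies
\begin{equation}\label{eq:moment}
 \sum_jc_j\,m_2(\pi_j)=\sum_jc_j\,a_j^\trans Ga_j .
\end{equation}

The \emph{potential} of a finitely supported measure $\mu$ with zero mass and zero first moment is the function $u\mapsto\int|x-u|\,d\mu(x)$. It has compact support, and its integral is the second moment of $\mu$. For example, $\delta_{x+h}+\delta_{x-h}-2\delta_x$ has potential $2(|h|-|u-x|)_+$. Let $\Gamma_0$ be the subgroup of those $g$ for which $\mu_g$ has zero first moment, and write $P_g$ for the potential of $\mu_g$. Put $\norm P_*=\sup_u(1+u^2)|P(u)|$ and $\psi(u)=(1-|u|)_+$, and define
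\[
 \Gamma(q,\eps)=\{g\in\Gamma_0:\ m_2(g)=q,\ \norm{P_g-q\psi}_*\le\eps\}.
\]
Both parameters add under multiplication, and inversion changes the sign of $q$.

\begin{Claim}\label{cl:spread}
Let $\eps>0$. The set $\Gamma(q,\eps)$ is nonempty for every real $q$. If $y_j=La_j+b$ for a square matrix $L$ and a vector $b$, then some path $\xi$ with Gram matrix $L^\trans L$ has $\xi_j\in\Gamma(\norm{y_j}^2,\eps)$ for all $j$.
\end{Claim}

\begin{proof}
For large $M$, choose $x_1,\ldots,x_M\in[-1,1]$ with $\int_{-1}^{x_i}\psi=i/M$. For real $y$, put $h=y/\sqrt{2M}$ and
\[
 s(y)=\prod_{i=1}^M[x_i]^{-1}[x_i+h][x_i]^{-1}[x_i-h].
\]
Then $m_2(s(y))=y^2$. The distribution function of the $x_i$ is within $1/M$ of that of $\psi$, so uniformly in $u$,
\[
 P_{s(y)}(u)=2M\int(|h|-|u-x|)_+\psi(x)\,dx+O(|h|)=y^2\psi(u)+O(M^{-1/2}).
\]
The potential vanishes for $|u|>1+|h|$. Hence $s(y)^{\pm1}\in\Gamma(\pm y^2,\eps)$ for large $M$. For the second assertion, let $\xi_j$ be the product of $s(y)$ over the coordinates $y$ of $y_j$. Each coordinate gives $2M$ steps, whose Gram matrices add up to $ww^\trans$ for the corresponding row $w$ of $L$.
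\end{proof}

\noindent\emph{Switches.}
A path $\pi$ is \emph{$\eps$-small} if its Gram matrix has trace at most $\eps$, and $\pi_j\in\Gamma_0$ and $\norm{P_{\pi_j}}_*\le\eps$ for all $j$. We use the following estimate.
\begin{itemize}
\item[($*$)] Let $0<\eta\le1$. Suppose that a product of steps $\step{x,v}$ with $\norm v\le C\eta$ splits into mirror pairs, and that for each $u$ at most $\theta/(\eta(1+u^2))$ of its steps have $|x-u|\le\eta$. Then it is $O(\theta)$-small, with a constant depending only on $C$ and $A$.
\end{itemize}
Indeed, a mirror pair contributes a potential of height $O(\eta)$, supported within $C\eta$ of $x$. There are $O(\theta/\eta^2)$ steps, each with trace $O(\eta^2)$.

Call a path $\pi$ a \emph{switch} for $\kappa\in\Gamma^k$ if $\kappa\pi$ is also a path with the same Gram matrix. For each $j$, fix distinct indices $l,l'\ne j$, and put
\[
 d_j=\mathbf e_j-(c_j/c_l)\mathbf e_l,\qquad d_j'=\mathbf e_j-(c_j/c_{l'})\mathbf e_{l'},
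\]
where the $\mathbf e_i$ are the standard basis vectors of $\R^k$. Both vectors are orthogonal to $(c_1,\ldots,c_k)$.

\begin{Claim}\label{cl:commutators}
For every finite $K\subset[\Gamma,\Gamma]^k$ and every $\eps>0$, some $\eps$-small path is a switch for all elements of $K$.
\end{Claim}

\begin{proof}
First let $\kappa$ be \emph{elementary}, meaning that $\kappa_j=aba^{-1}b^{-1}$ for one $j$ and its other coordinates are trivial. The step $\step{x,hd_j}$ equals $[x]^{-1}[x+h]$ in coordinate $j$ and is trivial outside $j,l$. Write $a$ in terms of the generators. For a factor $[x]$, walk from $0$ to $x$ in $n$ equal steps of this kind. For a factor $[x]^{-1}$, walk from $x$ to $0$. We obtain a path $U$ with $U_j=a$ that is trivial outside $j,l$. Using $d_j'$, we similarly obtain a path $U'$ with $U'_j=b$ that is trivial outside $j,l'$. Then $UU'=\kappa U'U$. So $U'U$, followed by the mirrors of all its steps, is a switch for $\kappa$. By ($*$), it is $O(1/n)$-small, with a constant depending on $a$, $b$ and $A$.

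Next, suppose that $\tau$ is a switch for $\kappa$ and $\tau'$ is a switch for $\tau^{-1}\kappa'\tau$. Then $\tau\tau'$ is a switch for $\kappa$, and also for $\kappa\kappa'$, because $\kappa\kappa'\tau\tau'=(\kappa\tau)(\tau^{-1}\kappa'\tau)\tau'$. Conjugates of elementary elements are elementary. By induction, for each finite sequence of elementary elements, an arbitrarily small path is a switch for all its ordered subproducts. Take a sequence that lists factorizations of all elements of $K$.
\end{proof}

\begin{Claim}\label{cl:switch}
For every finite $D\subset\Gamma(0,\eps)$, some $O(\eps)$-small path is a switch for all elements of $D^k$. The implied constant depends only on $A$.
\end{Claim}

\begin{proof}
A \emph{rectangle} with base $x$ and sides $h,h'$ is the measure
\[
 R(x;h,h')=\delta_{x+h+h'}-\delta_{x+h}-\delta_{x+h'}+\delta_x .
\]
It has zero mass, zero first moment and second moment $2hh'$. Its negative is the rectangle $R(x+h;-h,h')$. We first write each $\mu_g$, $g\in D$, as a sum of rectangles from one common family.

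Let $\eta>0$ be small. In this paragraph, implied constants may depend on $D$. The measure $\mu_g$ is a sum of $O(1)$ terms $\pm(\delta_x-\delta_0)$. For each of them, write $x=x^0+\rho$ with $x^0\in\eta\Z$ and $0\le\rho<\eta$. Then
\[
 \delta_x-\delta_0=(\delta_{x^0}-\delta_0)+(\delta_\rho-\delta_0)+R(0;x^0,\rho).
\]
The last term is a telescoping sum of rectangles with sides $\pm\eta$ and $\rho$, based at distinct points of $\eta\Z$ between $0$ and $x^0$. The map $\rho\mapsto\delta_\rho-\delta_0$ is additive up to the rectangles $R(0;\rho,\rho')$. So the terms $\pm(\delta_\rho-\delta_0)$ add up to $\delta_{\rho^*}-\delta_0$ and $O(1)$ rectangles with bases and sides $O(\eta)$. Here $\rho^*=\sum\pm\rho$ lies in $\eta\Z$, because $\sum\pm x=0$. Thus $\mu_g$ is the sum of a measure $\mu^0$ on $\eta\Z$ and some \emph{exceptional} rectangles. These have sides $O(\eta)$ and bases in a bounded range, with $O(1)$ bases in any interval of length $\eta$. In particular, their total potential has $\norm\cdot_*=O(\eta)$.

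The measure $\mu^0$ has integer weights, zero mass and zero first moment. Hence $\mu^0=\sum_in_iR((i-1)\eta;\eta,\eta)$ with integers $n_i$. Its potential at $i\eta$ equals $2\eta n_i$. For small $\eta$, it follows that
\[
 |n_i|\le N_i:=\Bigl\lfloor\frac{\eps}{\eta(1+i^2\eta^2)}\Bigr\rfloor .
\]
Let $\mathcal R$ consist of the exceptional rectangles for all $g\in D$, together with $N_i$ copies of each of $\pm R((i-1)\eta;\eta,\eta)$ for every $i$. This family is finite, and each $\mu_g$ is the sum of a subfamily.

For every $j$ and every $R(x;h,h')\in\mathcal R$, take the product $\step{x,hd_j}\step{x,h'd_j'}$, followed by the two mirrors. Let $\sigma$ be the product of all these paths. Apply ($*$) separately to the exceptional rectangles and to the rest. It shows that $\sigma$ is $O(\eps)$-small, with a constant depending only on $A$, once $\eta$ is small enough.

Replacing $\step{x,hd_j}\step{x,h'd_j'}$ by $\step{x,hd_j+h'd_j'}$ adds $R(x;h,h')$ to the measure of coordinate $j$, and leaves the other measures unchanged. It adds $hh'$ times a matrix depending only on $j$ to the Gram matrix. Given $\mathbf g\in D^k$, make these replacements for each $j$ along a subfamily with sum $\mu_{g_j}$. Since $m_2(g_j)=0$, the resulting path $\sigma^{\mathbf g}$ has the same Gram matrix as $\sigma$. Moreover, $\kappa^{\mathbf g}=(\sigma^{\mathbf g})^{-1}\mathbf g\sigma$ lies in $[\Gamma,\Gamma]^k$. By Claim~\ref{cl:commutators}, some $\eps$-small path $\tau$ is a switch for all the $\kappa^{\mathbf g}$. Then $\sigma\tau$ is a switch for every $\mathbf g$, because $\mathbf g\sigma\tau=\sigma^{\mathbf g}(\kappa^{\mathbf g}\tau)$.
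\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Call a family $(F(q))_{q\in\Phi}$ of subsets of $\bar\chi(\Gamma)$ \emph{$\eps$-attainable} if for every finite $E\subset\Gamma$ there is $g_0\in\Gamma$ such that
\begin{equation}\label{eq:attain}
 \bar\chi(gg_0)\in F(q)\quad\text{for all }q\in\Phi\text{ and }g\in E\cap\Gamma(q,\eps).
\end{equation}
The family with all $F(q)=\bar\chi(\Gamma)$ is attainable. Among the families that are attainable for some positive parameter, choose an inclusion-minimal one, $F$, and let $\eps_0$ be its parameter. Each $F(q)$ is nonempty by Claim~\ref{cl:spread}. Pick any $f(q)\in F(q)$.

Let $\eps>0$ be small in terms of $\eps_0$ and $A$. From now on, implied constants depend only on $A$. By minimality, deleting any $f(q)$ from $F(q)$ leaves a family that is not $\eps$-attainable. Taking the union of the finite sets that show this, we get a finite $E\subset\Gamma$ with the following property.
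\begin{itemize}
\item[($**$)] If $g_0$ satisfies~\eqref{eq:attain}, then for each $q\in\Phi$ some $g\in E\cap\Gamma(q,\eps)$ has $\bar\chi(gg_0)=f(q)$.
\end{itemize}
Fix $o_q\in\Gamma(q,\eps)$ for $q\in\Phi$, and let
\[
 D=\{go_q^{-1}:q\in\Phi,\ g\in E\cap\Gamma(q,\eps)\}\subset\Gamma(0,2\eps).
\]
Claim~\ref{cl:switch} gives an $O(\eps)$-small switch $\pi$ for all of $D^k$. Let $G$ be its Gram matrix and put $p_j=m_2(\pi_j)$. Then $p_j=O(\eps)$, so $\pi_j\in\Gamma(p_j,O(\eps))$. Also $I-G=L^\trans L$ for an invertible $L$.

Let $(q_j)\in\Phi^k$ be a solution. By~\eqref{eq:relation} and~\eqref{eq:moment}, we have $\sum c_j(q_j-p_j-\norm{La_j}^2)=0$. So $q_j-p_j-\norm{La_j}^2$ is an affine function of $La_j$. Hence there are a vector $b$ and a real $\theta$ with $\norm{La_j+b}^2=q_j-p_j+\theta$ for all $j$. Take the path from Claim~\ref{cl:spread} for these points, and multiply it by a diagonal element from $\Gamma(-\theta,\eps)$. We get a path $\xi$ such that $\zeta=\pi\xi$ has Gram matrix $I$ and $\zeta_j\in\Gamma(q_j,O(\eps))$.

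For $g\in E\cap\Gamma(q,\eps)$, the element $go_{q_j}^{-1}\zeta_j$ lies in $\Gamma(q,O(\eps))\subset\Gamma(q,\eps_0)$. Apply $\eps_0$-attainability to these finitely many elements, for all $j$ at once. It gives $g_1\in\Gamma$ such that each $g_0=o_{q_j}^{-1}\zeta_jg_1$ satisfies~\eqref{eq:attain} for $E$ and $\eps$. By ($**$), there are $\kappa_j\in D$ with $\bar\chi(\kappa_j\zeta_jg_1)=f(q_j)$. Since $\pi$ is a switch for $(\kappa_1,\ldots,\kappa_k)$, the tuple $(\kappa_j\zeta_jg_1)_j$ is a path with Gram matrix $I$. Claim~\ref{cl:group} gives the required copy of $A$.
\end{proof}

\section{Canonically Ramsey sets that are not Ramsey}\label{sec:fourier}

We keep the notation of~\eqref{eq:relation}. A set of reals is \emph{solution-free} if it does not contain all entries of any solution.

\begin{Lemma}\label{lem:dense}
Suppose that $(A,B)$ is not canonically Ramsey, and let $N=\binom{|B|}2$. Then every finite $\Phi\subset\R$ has a solution-free subset of size at least $|\Phi|/N$.
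\end{Lemma}

\begin{proof}
Choose $Y_1,\ldots,Y_N$ in turn by Lemma~\ref{lem:transfer}, taking for $Y_p$ as many colors as there are maps $Y_1\times\cdots\times Y_{p-1}\times\Phi^{N-p}\to[N]$. Color their product as in Lemma~\ref{lem:cover}. For $p=N,\ldots,1$, we replace the factor $Y_p$ by $\Phi$ so that the points of color $p$ on each $p$-line become solution-free.

Assign to each $y\in Y_p$ the current coloring of the slice whose $p$-th coordinate is $y$. Lemma~\ref{lem:transfer} gives a map $f$, and we color the slice at $q\in\Phi$ by $f(q)$. Each new slice is colored like an old one, so lines in the other directions keep their properties. A solution in color $p$ on a new $p$-line would give a copy of $A$ in color $p$ on the corresponding old one.

In the end, some color $p$ covers at least a $1/N$ fraction of $\Phi^N$, and hence of some $p$-line.
\end{proof}

Let $K$ be the countable field generated by $\beta$ and the $c_j$, and let $\widehat K$ be the group of characters of its discrete additive group. Written additively, $\widehat K$ is a vector space over $K$, with $(c\gamma)(h)=\gamma(ch)$. The next lemma follows Furstenberg's proof of Roth's theorem~\cite{Fur}, see~\cite{ABB} for general abelian groups. Its last inequality is a version of Chang's lemma~\cite{Chang}.

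\begin{Lemma}\label{lem:fourier}
Suppose that every finite $\Phi\subset K$ has a solution-free subset of size at least $|\Phi|/N$. Then there are $\alpha\in[1/N,1]$ and an even function $a:\widehat K\to[0,\infty)$ such that
\begin{equation}\label{eq:fourier}
 \sum_{\gamma\ne0}a(\gamma)^2\le\alpha(1-\alpha),\qquad
 \alpha^k\le\sum_{\gamma\ne0}\prod_{j=1}^ka(c_j\gamma),
\end{equation}
and, whenever $\gamma_1,\ldots,\gamma_d$ are linearly independent over $\Q$,
\begin{equation}\label{eq:chang}
 \sum_{i=1}^da(\gamma_i)^2\le\alpha^2\log(1/\alpha).
\end{equation}
\end{Lemma}

\begin{proof}
The solution-free sets form a compact translation-invariant subspace of $\{0,1\}^K$. Averaging translates of dense solution-free subsets of F\o lner sets gives an invariant probability measure on it for which $E=\{S:0\in S\}$ has measure $\alpha\ge1/N$. Passing to an ergodic component, we may assume that the measure is ergodic. Let $f=1_E$, and let $T_h$ denote translation by $h$. Each eigenvalue $\gamma$ has an eigenfunction $e_\gamma$ of modulus $1$, unique up to a constant. Put $a(\gamma)=|\int f\overline{e_\gamma}|$ for eigenvalues, and $a(\gamma)=0$ otherwise. The first inequality in~\eqref{eq:fourier} is Bessel's.

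For functions $f_j$ bounded by $1$, consider the averages of $\int\prod_jT_{h_j/c_j}f_j$ along a F\o lner sequence in the group $\{h\in K^k:\sum h_j=0\}$. We claim that they tend to zero if some $f_j$, say $f_1$, is orthogonal to all eigenfunctions. At a cost of $o(1)$, we may shift $h$ by $(s+s',-s,-s',0,\ldots,0)$ and average over $s,s'$ in finite sets $\Psi,\Psi'$. Only the first factor depends on both $s$ and $s'$. Two applications of Cauchy--Schwarz bound the fourth power of the upper limit of the absolute value by
\[
 \mathbb E_{s,\tilde s\in\Psi}\,\bigl\lVert\mathbb E_{s'\in\Psi'}T_{s'/c_1}\bigl(T_{s/c_1}f_1\cdot\overline{T_{\tilde s/c_1}f_1}\bigr)\bigr\rVert_2^2 .
\]
As $\Psi'$ runs through a F\o lner sequence, this tends to $\mathbb E_{s,\tilde s}|\int T_{(s-\tilde s)/c_1}f_1\cdot\overline{f_1}|^2$ by the mean ergodic theorem. As $\Psi$ does so, the latter tends to zero by Wiener's lemma. This proves the claim.

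So we may replace each $f_j$ by its conditional expectation on the factor generated by the eigenfunctions. For $f_j=e_{\gamma_j}$, the averages tend to zero unless $\gamma_j=c_j\gamma$ for a common $\gamma$. In that case $\sum\gamma_j=0$, and $\prod e_{\gamma_j}$ is a constant of modulus $1$. Approximating in $L^k$ by combinations of eigenfunctions, we see that the limit is a sum over $\gamma$ of products of the coefficients of the $f_j$ at $c_j\gamma$, times factors of modulus $1$. The sum converges absolutely by Cauchy--Schwarz. Now take $f_j=T_{q_j}f$ for a solution $(q_j)\in K^k$. Every $(q_j+h_j/c_j)_j$ is a solution, so all the integrals vanish. The term $\gamma=0$ equals $\alpha^k$, and the second inequality in~\eqref{eq:fourier} follows.

For~\eqref{eq:chang}, we may assume that all $\gamma_i$ are eigenvalues and that $\int_Ee_{\gamma_i}=a(\gamma_i)=:\alpha\rho_i$. Every nontrivial monomial in the $e_{\gamma_i}$ has mean zero, so these functions are independent and uniform on the circle. Since the mean of $e^{\lambda\cos\theta}$ is at most $e^{\lambda^2/4}$, Jensen's inequality gives
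\[
 \exp\Bigl(2\sum\rho_i^2\Bigr)\le\frac1\alpha\int\exp\Bigl(2\sum\rho_i\operatorname{Re}e_{\gamma_i}\Bigr)\le\frac1\alpha\exp\Bigl(\sum\rho_i^2\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
(a) Nondegenerate triangles are Ramsey by Frankl and R\"odl~\cite{FR}, so Theorem~\ref{thm:main} applies to them. If $A$ is collinear, we may take $(c_j)=(1-t,-1,t)$ with $0<t<1$. Suppose that $(A,B)$ is not canonically Ramsey. Lemmas~\ref{lem:dense} and~\ref{lem:fourier} give $a$ and $\alpha\ge1/3$. Put $v=\sum_{\gamma\ne0}a(\gamma)^2$, so that $v\le\alpha(1-\alpha)\le2\alpha^2$.

The nonzero characters split into orbits $\{\pm t^n\gamma_0:n\in\Z\}$, in which the listed elements are all distinct. Choose one $\gamma_0$ in each orbit. Let $v_0$ and $v_1$ be the sums of $a^2$ over all $t^n\gamma_0$ with $n$ even and with $n$ odd, respectively. Then $v=2(v_0+v_1)$ and
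\begin{equation}\label{eq:parity}
 \sum_{\gamma\ne0}a(\gamma)^2a(t\gamma)^2\le2v_0v_1\le v^2/8 .
\end{equation}
By~\eqref{eq:fourier} and Cauchy--Schwarz,
\[
 \alpha^3\le\sum_{\gamma\ne0}a((1-t)\gamma)\,a(\gamma)a(t\gamma)\le(v/2)^{3/2}\le\alpha^3 .
\]
So equality holds throughout. Let $\Sigma$ be the set of nonzero $\gamma$ with $a(\gamma)>0$. Equality in~\eqref{eq:parity} means that $v_0=v_1>0$, and that each element of $\Sigma$ counted in $v_0$ is $t^{\pm1}$ times each element counted in $v_1$. Hence $\Sigma$ is finite and nonempty. Equality in Cauchy--Schwarz means that $a((1-t)\gamma)$ is proportional to $a(\gamma)a(t\gamma)$ on nonzero $\gamma$. Comparing supports gives $|\Sigma|=|\Sigma\cap t^{-1}\Sigma|$, so $t\Sigma=\Sigma$. This is impossible, as all orbits under $t$ are infinite.

(b) Say that $c_1,\ldots,c_d$ are linearly independent over $\Q$, and put $N=\binom{d+2}2$. If $(A,B)$ is not canonically Ramsey, we get $a$ and $\alpha\ge1/N$ as before. For $\gamma\ne0$, the characters $c_1\gamma,\ldots,c_d\gamma$ are linearly independent over $\Q$. By~\eqref{eq:chang} and the AM--GM inequality,
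\[
 \prod_{j=1}^da(c_j\gamma)\le\alpha^d\Bigl(\frac{\log N}d\Bigr)^{d/2}.
\]
Apply Cauchy--Schwarz to the two remaining factors in~\eqref{eq:fourier} and divide by $\alpha^{d+2}$. This gives
\[
 1\le\frac{1-\alpha}\alpha\Bigl(\frac{\log N}d\Bigr)^{d/2}\le(N-1)\Bigl(\frac{\log N}d\Bigr)^{d/2}.
\]
For $d\ge10$ we have $(\log N)/d<0.42$. The quantity $(N-1)\,0.42^{d/2}$ is less than $0.85$ at $d=10$ and decreases from there, a contradiction.
\end{proof}

\noindent\textbf{Remark.}
The proof of (a) shows that, for three collinear points, some finite $\Phi$ has no solution-free subset of size at least $|\Phi|/3$. Every $3$-coloring of this $\Phi$ has a monochromatic solution, so Lemma~\ref{lem:transfer} shows that every collinear triple is $3$-Ramsey. This is sharp for $\{0,1,2\}$, which can be avoided with four colors~\cite{EGMRSS}. By Theorem~\ref{thm:simplex}, the pair $(A,B)$ is therefore also canonically Ramsey when $|A|=3$ and $B$ is a nondegenerate tetrahedron.

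\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}
\bibitem{ABB} E. Ackelsberg, V. Bergelson, A. Best, \emph{Multiple recurrence and large intersections for abelian group actions}, arXiv:2101.02811.
\bibitem{Chang} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002), 399--419.
\bibitem{CX} X. Cheng, Z. Xu, \emph{Euclidean Gallai--Ramsey for various configurations}, Discrete Comput. Geom. 73 (2025), 1037--1052.
\bibitem{EGMRSS} P. Erd\H os, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, E. G. Straus, \emph{Euclidean Ramsey theorems.~I}, J. Combin. Theory Ser. A 14 (1973), 341--363.
\bibitem{ER} P. Erd\H os, R. Rado, \emph{A combinatorial theorem}, J. London Math. Soc. 25 (1950), 249--255.
\bibitem{Fang} Y. Fang, G. Ge, Y. Shu, Q. Xu, Z. Xu, D. Yang, \emph{Canonical Ramsey: triangles, rectangles and beyond}, arXiv:2510.11638.
\bibitem{FR} P. Frankl, V. R\"odl, \emph{All triangles are Ramsey}, Trans. Amer. Math. Soc. 297 (1986), 777--779.
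\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.
\bibitem{GSXY} G. Ge, Y. Shu, Z. Xu, W. Yu, \emph{All simplices exhibit canonical Ramsey property}, arXiv:2607.11782.
\bibitem{GST} P. Geh\'er, A. Sagdeev, G. T\'oth, \emph{Canonical theorems in geometric Ramsey theory}, preprint, 2024.
\bibitem{HS} N. Hindman, D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, 2012.
\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
\bibitem{MOW} Y. Mao, K. Ozeki, Z. Wang, \emph{Euclidean Gallai--Ramsey theory}, arXiv:2209.13247.
\bibitem{MR} J. Matou\v sek, V. R\"odl, \emph{On Ramsey sets in spheres}, J. Combin. Theory Ser. A 70 (1995), 30--44.
\bibitem{OpenAI} OpenAI, \emph{A classification of finite Euclidean Ramsey configurations}, preprint, 2026, github.com/openai/math.
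\bibitem{Pestov} V. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.
\bibitem{Sag} A. Sagdeev, \emph{Ramsey sets are canonically Ramsey}, arXiv:2611.20270.
\bibitem{Shaw} B. R. Shaw, \emph{Products of simplices are canonically Ramsey}, arXiv:2607.15264.
\bibitem{ShawPolygons} B. R. Shaw, \emph{The regular pentagon is canonically Ramsey}, arXiv:2608.19183.
\bibitem{ShawGallai} B. R. Shaw, \emph{A canonical Euclidean Gallai theorem}, arXiv:2611.33136.
\end{thebibliography}

\end{document}
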